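\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{longtable,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\map}{\rightarrow}
\newcommand{\sigmabar}{\overline{\sigma}}
\newcommand{\kappabar}{\overline{\kappa}}
\newcommand{\nubar}{\overline{\nu}}
\newcommand{\an}[1]{\left\langle {#1}\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\RP}{\mathbb{R}P}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}

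\begin{document}

\title{Low-dimensional Mahowald invariants from Real bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the fifteen $2$-primary Mahowald invariants,
with their exact indeterminacies, that Belmont and Isaksen deduced from
the $\R$-motivic stable stems.  A gap in the homotopy of Real bordism
shows that an element of stem $c$ and Adams filtration $f \leq 3$ has its
Mahowald invariant in stem at most $2c+f$.  A few explicit equivariant
maps show that fourteen of the fifteen invariants attain this bound, and
the last one follows from the others.  No motivic or equivariant $\Ext$
groups are needed.
\end{abstract}

\maketitle

\section{Introduction}

This article determines the Mahowald invariants of some low-dimensional
stable homotopy elements by a direct argument.  A stable
$C_2$-equivariant map between spheres has an underlying map $x$ and a map
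$\alpha$ on fixed points.  The Mahowald invariant $R(\alpha)$ consists of
those $x$ of largest possible stem that occur together with $\alpha$
\cite{BG95}.  To compute it, one must construct an equivariant map, and one
must show that there is none in a higher stem.

Belmont and Isaksen \cite{BI} accomplish both tasks by computing the
$\R$-motivic stable homotopy groups through coweight $11$.  Their route
passes through the $\C$-motivic $\Ext$ groups, a $\rho$-Bockstein spectral
sequence, an Adams spectral sequence, hidden extensions in both, and a
comparison theorem \cite{BGI}.  We prove the theorem in their introduction,
stated below as Theorem \ref{thm:main}, without any of these steps.  We do
not recompute the motivic groups themselves.

\subsection{The Real bordism bound}

One inequality rules out the higher stems.  If $\alpha$ has stem $c$ and
Adams filtration $f \leq 3$, then the stem of $R(\alpha)$ is at most
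$2c+f$.  The reason is that an equivariant map in a higher stem lifts
$f+1$ steps through the Adams tower for Real bordism, because of a gap in
the coefficients.  On fixed points this tower becomes the Adams tower for
unoriented bordism, so the lift forces $\alpha$ to have filtration greater
than $f$.  The proof is in Section \ref{sctn:bound}.

\subsection{Explicit equivariant elements}

In Section \ref{sctn:pairs} we write down nine equivariant elements.  They
come from the Hopf construction, a smash square, three framed manifolds,
and one Toda bracket.  Section \ref{sctn:underlying} gives two restrictions
on underlying maps, which bound the indeterminacies from above.  What
remains is arithmetic in the classical stable stems, carried out in
Section \ref{sctn:values}.

Apart from the foundations of equivariant stable homotopy theory, we take
as given the classical stable stems through dimension $21$, the basic
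structure of Real bordism, the real $K$-theory of a stunted projective
space, and the framed bordism classes of four Lie groups.  Each fact is
stated before it is used.  None of them concerns Mahowald invariants.

\subsection{Comparison with earlier work}

The values in Theorem \ref{thm:main} were known before \cite{BI}; see
Mahowald and Ravenel \cite{MR93} and Behrens \cite{Behrens07}.  Behrens
approximates $R(\alpha)$ in Adams resolutions and then eliminates the
competing elements of stunted projective spectra case by case.  Zhang and
Zhang \cite{ZZ25} extend that method, starting from Bruner's $\Ext$
computations \cite{Bruner98b}.  Guillou and Isaksen \cite{GI24} obtain the
invariants through the $7$-stem from the $C_2$-equivariant Adams spectral
sequence.

Several of our ingredients are borrowed.  The equivariant treatment of
products is due to Bruner \cite{Bruner98a}, and the equivariant Hopf maps
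are standard.  The smash square is the source of Jones's lower bound $2c$
for the stem of $R(\alpha)$ \cite{Jones85}.  The passage to stunted
projective spaces goes back to Bredon and Landweber \cite{Landweber69}.
The Real bordism tower is due to Hu and Kriz \cite{HK01}.  The gap in its
coefficients is well known, and we prove it as Hill, Hopkins, and Ravenel
prove their Gap Theorem \cite{HHR16}.  The result closest to our bound is
the comparison theorem of Belmont, Guillou, and Isaksen \cite{BGI}, which
holds in essentially the same range of degrees.  The contribution here is the
direct proof of the bound, and its use in place of the spectral sequence
computations.

\subsection{Mahowald invariants}

All groups are completed at $2$.  The names of elements are fixed in
Section \ref{subsctn:elements}.

\begin{thm}
\label{thm:main}
For each $\alpha$ in Table \ref{tab:main}, the Mahowald invariant
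$R(\alpha)$ is exactly the coset of the listed value by the subgroup that
the last column generates.
\end{thm}

\begin{longtable}{llll}
\caption{Values of the Mahowald invariant\label{tab:main}} \\
\toprule
stem & $\alpha$ & $R(\alpha)$ & indeterminacy \\
\midrule \endfirsthead
\toprule
stem & $\alpha$ & $R(\alpha)$ & indeterminacy \\
\midrule \endhead
\bottomrule \endfoot
$0$ & $2$ & $\eta$ & \\
$0$ & $4$ & $\eta^2$ & \\
$0$ & $8$ & $\eta^3$ & \\
$1$ & $\eta$ & $\nu$ & $2\nu$, $4\nu$ \\
$2$ & $\eta^2$ & $\nu^2$ & \\
$3$ & $\nu$ & $\sigma$ & $2\sigma$, $4\sigma$, $8\sigma$ \\
$3$ & $2\nu$ & $\eta\sigma$ & $\epsilon$ \\
$3$ & $4\nu$ & $\eta^2\sigma$ & $\eta\epsilon$ \\
$6$ & $\nu^2$ & $\sigma^2$ & $\kappa$ \\
$7$ & $\sigma$ & $\sigma^2$ & \\
$7$ & $2\sigma$ & $\eta_4$ & $\eta\rho_{15}$ \\
$7$ & $4\sigma$ & $\eta\eta_4$ & $\nu\kappa$, $\eta^2\rho_{15}$ \\
$8$ & $\eta\sigma$ & $\nu_4$ & $2\nu_4$, $4\nu_4$ \\
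$8$ & $\epsilon$ & $\sigmabar$ & \\
$9$ & $\eta^2\sigma$ & $\nu\nu_4$ & $\eta\kappabar$ \\
\end{longtable}

\begin{proof}
The first nine rows are Proposition \ref{prop:first-nine}.  The other six
are Lemmas \ref{lem:eta-sigma}--\ref{lem:2sigma}.
\end{proof}

\section{Notation}

Let $L$ be the sign representation of $C_2$.  We write $S^{s,c}$ for the
sphere of the virtual representation $c + (s-c)L$.  Thus $s$ is the
underlying dimension and $c$ is the dimension of the fixed points, as in
\cite{GI24}.  Beware that \cite{BI} uses the weight $w = s-c$ as its
second index.

We write $\pi_{s,c}X$ for the group of stable equivariant maps
$S^{s,c} \map X$.  The symbols $\pi_{s,c}$ and $\pi_s$ alone denote the
$2$-completed equivariant and classical stable stems.  Before completion
these groups are finitely generated, so completion is the tensor product
with $\Z_2$.  A $\Z_2$-linear condition on $\pi_{s,c}$ may therefore be
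checked on actual maps of spheres.

We write $U$ for the underlying spectrum and $\Phi$ for geometric fixed
points.  Both functors preserve cofiber sequences and smash products.
They induce maps $U \colon \pi_{s,c} \map \pi_s$ and
$\Phi \colon \pi_{s,c} \map \pi_c$, and together these are rationally
injective.

The inclusion $S^0 \map S^L$ defines an element $\rho$ of $\pi_{-1,0}$ with
$U\rho = 0$ and $\Phi\rho = 1$.  The cofiber sequence
$C_{2+} \map S^0 \map S^L$ gives an exact sequence
\begin{equation}
\label{eq:LES}
\pi_{s+1,c}X \xrightarrow{\rho} \pi_{s,c}X \xrightarrow{U} \pi_s UX
\longrightarrow \pi_{s,c-1}X \xrightarrow{\rho} \pi_{s-1,c-1}X.
\end{equation}

\subsection{Stable homotopy elements}
\label{subsctn:elements}

Table \ref{tab:stems} records the classical groups that we need
\cite{Toda62} \cite{Mimura65}; see also \cite[Chapter 11]{BR21}.  We put
$\nubar = \eta\sigma + \epsilon$.  From the same sources we use the
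relations
\begin{gather*}
\eta^3 = 4\nu, \qquad
\eta\nu = \nu\sigma = \eta\sigma^2 = \nu\rho_{15} = \eta\nu_4 = 0, \\
\eta^2\mu_9 \neq 0, \qquad
\eta^2\mu_{17} = 4\zeta_{19}, \qquad
\an{\nu^2, 2, \eta} = \{\epsilon, \nubar\}.
\end{gather*}

The element $\rho_{15}$ generates the image of $J$ in $\pi_{15}$.
The real $e$-invariant on $\pi_{19}$ is injective on the image of $J$,
which is generated by $\zeta_{19}$, and its kernel has order $2$
\cite{Adams66}.  The elements $\nu_4$ and $\sigmabar$ are detected by
$h_2h_4$ and $c_1$.  We normalize them in the usual way, by
$\eta\nu_4 = 0$ and $e(\sigmabar) = 0$.

We write $F^k\pi_c$ for the subgroup of elements of mod $2$ Adams
filtration at least $k$.  The filtrations that matter here are:
\begin{itemize}
\item filtration $1$: \quad $2$, $\eta$, $\nu$, $\sigma$;
\item filtration $2$: \quad $4$, $\eta^2$, $2\nu$, $\nu^2$, $2\sigma$,
$\eta\sigma$, $\nubar$;
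\item filtration $3$: \quad $8$, $4\nu$, $4\sigma$, $\epsilon$,
$\eta^2\sigma$.
\end{itemize}

\section{Mahowald invariants}
\label{sctn:root}

We use the description of Bruner and Greenlees \cite{BG95}, which is also
the one used in \cite{BI}.  Let $\alpha$ be a non-zero element of $\pi_c$,
and let $s$ be the largest integer such that $\alpha$ lies in
$\Phi(\pi_{s,c})$.  Then
\[
R(\alpha) = \{ U\beta : \beta \in \pi_{s,c},\ \Phi\beta = \alpha \}.
\]
Only the values of $U$ and $\Phi$ enter this formula, so we keep track of
nothing else.

\begin{defn}
A \emph{pair} of degree $(s,c)$ is an element of $\pi_s \times \pi_c$ of the
form $(U\beta, \Phi\beta)$ with $\beta$ in $\pi_{s,c}$.  Put
\[
A_{s,c} = U(\pi_{s,c}), \qquad
B_{s,c} = \Phi(\pi_{s,c}), \qquad
I_{s,c} = \{ x \in \pi_s : (x,0) \text{ is a pair of degree } (s,c) \}.
\]
\end{defn}

Pairs of a given degree form a $\Z_2$-module.  Trivial actions show that
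$(x,x)$ is always a pair.  The free orbit gives the pair $(2,0)$ of degree
$(0,0)$, and multiplication by it shows that
\begin{equation}
\label{eq:2A}
2A_{s,c} \subseteq I_{s,c}.
\end{equation}
Consequently either coordinate of a pair may be multiplied by a unit of
$\Z_2$, and we can ignore signs and odd multiples.  The coordinatewise
product of two pairs is a pair, and the degrees add.

\begin{lemma}
\label{lem:formal}
\mbox{}
\begin{enumerate}
\item
$(0,\alpha)$ is a pair of degree $(s,c)$ if and only if $\alpha$ lies in
$B_{s+1,c}$.  In particular, $B_{s+1,c} \subseteq B_{s,c}$.
\item
There is an isomorphism $A_{s,c}/I_{s,c} \cong B_{s,c}/B_{s+1,c}$ that
takes $x$ to $\alpha$ for every pair $(x,\alpha)$.
\item
If $(x,\alpha)$ is a pair of degree $(s,c)$ and
$\alpha \notin B_{s+1,c}$, then $R(\alpha) = x + I_{s,c}$ and
$x \notin I_{s,c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:LES}, the kernel of $U$ is $\rho \cdot \pi_{s+1,c}$.  Since
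$\Phi\rho = 1$, this gives (1).  Both groups in (2) are then
$\pi_{s,c}/(\ker U + \ker \Phi)$.  Part (3) follows from (1), (2), and the
description of $R(\alpha)$.
\end{proof}

\section{The Real bordism bound}
\label{sctn:bound}

Let $M$ be the Real bordism spectrum $MU_\R$, so that $UM = MU$.  Let $H$
be the Eilenberg--Mac Lane spectrum of the constant Mackey functor
$\underline{\Z}$.  We use three facts from \cite{HK01} and
\cite[Sections 5 and 6]{HHR16}.
\begin{enumerate}
\item[(M1)]
$\Phi M = MO$, compatibly with the units.
\item[(M2)]
$M \wedge M$ is a wedge of spectra $\Sigma^{2n,n}M$, and the map
$M \map M \wedge M$ induced by the unit is the inclusion of the summand
with $n = 0$.
\item[(M3)]
The slice tower of $M$ converges, with fibers of increasing connectivity,
and its layers are wedges of spectra $\Sigma^{2n,n}H$.
\end{enumerate}

\begin{lemma}
\label{lem:gap}
If $s - 2c$ is $1$, $2$, $3$, or $5$, then $\pi_{s,c}M = 0$.
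\end{lemma}

\begin{proof}
A shift by $(2n,n)$ does not change $k = s-2c$.  By (M3), it therefore
suffices to prove the statement for $H$.  With $w = s-c$, we have
$S^{s,c} = \Sigma^{-k}S^{2w,w}$.  If $w \leq 0$, then $\pi_{s,c}H$ is the
homotopy in degree $-k$ of the connective spectrum $S^{-2w,-w} \wedge H$,
so it vanishes.  If $w \geq 1$, then
\[
\pi_{s,c}H = \widetilde{H}^k(S^{2w,w}/C_2; \Z)
= \widetilde{H}^{k-w-1}(\RP^{w-1}; \Z).
\]
This group is zero for $w = 1$.  For $w = 2$ it is zero unless $k = 4$.  For
$w \geq 3$ it is zero because $k-w-1 \leq 1$.
\end{proof}

\begin{thm}
\label{thm:bound}
If $c \geq 0$ and $1 \leq k \leq 4$, then $B_{2c+k,c} \subseteq F^k\pi_c$.
\end{thm}

\begin{proof}
Put $s = 2c+k$, and let $\beta \colon S^{s,c} \map S^{0,0}$ be a map.  Let
$K$ be the fiber of the unit $S^{0,0} \map M$.  There are cofiber sequences
\[
K^{\wedge (j+1)} \map K^{\wedge j} \map M \wedge K^{\wedge j}.
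\]
We claim that $\beta$ lifts to $K^{\wedge k}$.

By (M2) and induction, $M \wedge K^{\wedge j}$ is a wedge of spectra
$\Sigma^{2n-j,n-j}M$.  The obstruction to lifting from $K^{\wedge j}$ to
$K^{\wedge (j+1)}$ thus lies in a sum of groups $\pi_{s',c'}M$ with
$s' - 2c' = k-j$.  For $0 \leq j < k$ these groups vanish by Lemma
\ref{lem:gap}, except when $k = 4$ and $j = 0$.  In that case the
obstruction is the image $y$ of $\beta$ in $\pi_{s,c}M$.  Now $Uy = 0$,
because $U\beta$ has finite order and $\pi_*MU$ is torsion free.  By
\eqref{eq:LES}, $y$ lies in $\rho \cdot \pi_{s+1,c}M$, which is zero by
Lemma \ref{lem:gap}.  This proves the claim.

By (M1), $\Phi K$ is the fiber of the unit $S^0 \map MO$.  This unit is
injective in mod $2$ homology, so every map
$(\Phi K)^{\wedge (j+1)} \map (\Phi K)^{\wedge j}$ is zero in mod $2$
homology.  The map $\Phi\beta$ factors through a composite of $k$ such
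maps.  Hence its Adams filtration is at least $k$.
\end{proof}

\begin{cor}
\label{cor:criterion}
Let $\alpha$ in $\pi_c$ have Adams filtration $f \leq 3$, and put
$s = 2c+f$.  Then $R(\alpha)$ lies in a stem at most $s$.  If $(x,\alpha)$
is a pair of degree $(s,c)$, then
\[
R(\alpha) = x + I_{s,c} \qquad \text{and} \qquad x \notin I_{s,c}.
\]
In particular, $x$ is non-zero and $I_{s,c}$ is a proper subgroup of
$A_{s,c}$.
\end{cor}

\begin{proof}
Theorem \ref{thm:bound} with $k = f+1$ gives $\alpha \notin B_{s+1,c}$.  Now
apply Lemma \ref{lem:formal}.
\end{proof}

\begin{remark}
The hypothesis $f \leq 3$ cannot be dropped, since $R(16)$ lies in the
$7$-stem \cite{MR93}.
\end{remark}

\section{Some equivariant elements}
\label{sctn:pairs}

\begin{prop}
\label{prop:pairs}
Every entry of Table \ref{tab:pairs} is a pair of the indicated degree.
\end{prop}

\begin{proof}
Represent $\sigma$ by a map $g \colon S^{15} \map S^8$.  If $C_2$ exchanges
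the smash factors, then $g \wedge g$ is an equivariant map
$S^{30,15} \map S^{16,8}$ whose map on fixed points is $g$.  This gives the
pair $(\sigma^2, \sigma)$.  The three lemmas below supply the other
entries.
\end{proof}

\begin{lemma}
\label{lem:Hopf}
There are pairs $(\eta,2)$, $(\nu,\eta)$, and $(\sigma,\nu)$.  There is also
a pair $(\rho_{15}, \alpha)$ for some $\alpha$ in $\pi_7$.
\end{lemma}

\begin{proof}
Let $V$ and $W$ be orthogonal representations of $C_2$, and let
$m \colon S(V) \map O(W)$ be equivariant for the conjugation action on
$O(W)$.  Then $m$ defines a map $S(V)_+ \wedge S^W \map S^W$, and hence a
stable map
\[
S^{V-1} \map S(V)_+ \map S^0.
\]
This is the equivariant Hopf construction.  Its underlying map is $J(m)$.
Its map on fixed points is the Hopf construction on
$S(V^{C_2}) \map O(W^{C_2})$.

Each of the algebras $\C$, $\HH$, $\OO$ is the Cayley--Dickson double of
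$\R$, $\C$, $\HH$ respectively.  So it has an involutive automorphism whose
fixed subalgebra is the preceding one.  Take $V = W$ to be one of these
algebras, and let $m(a)$ be left multiplication $\ell_a$.  The Hopf
constructions for $\R$, $\C$, $\HH$, $\OO$ are $2$, $\eta$, $\nu$, $\sigma$
up to units.  This gives the first three pairs.

Next take $V = \OO^2$ and $W = (\OO \otimes_\R \OO)^2$, with the induced
involutions, and put
\[
m(a,b) =
\begin{pmatrix}
\ell_a \otimes 1 & -1 \otimes \ell_b^* \\
1 \otimes \ell_b & \ell_a^* \otimes 1
\end{pmatrix}.
\]
This matrix is orthogonal when $|a|^2 + |b|^2 = 1$, and $m$ is equivariant.
It is the clutching function for the external square of the generator of
$\widetilde{KO}(S^8)$ defined by $\ell$ \cite{ABS64}.  That square generates
$\widetilde{KO}(S^{16})$ by Bott periodicity, so $J(m)$ is a unit multiple
of $\rho_{15}$.  The fixed subspace of $V$ has dimension $8$, so the pair
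has degree $(15,7)$.
\end{proof}

Write $[G]$ for the stable homotopy class of a compact Lie group $G$ with
its left invariant framing.  Up to sign, the classical values that we need
are
\begin{equation}
\label{eq:Lie}
[SO(3)] = 2\nu, \qquad [SU(3)] = \nubar, \qquad
[G_2] = \kappa, \qquad [SO(4)] = 0.
\end{equation}
The first three are collected and reproved in \cite{Minami18}; see also
\cite{Wood76}.  The last is a case of the vanishing of $[SO(2n)]$ for
$n \geq 2$ \cite{BS78}, as recalled in \cite{Minami07}.

\begin{lemma}
\label{lem:manifolds}
There are pairs $(\nubar, 2\nu)$, $(\kappa, 0)$, and $(\eta,0)$, of degrees
$(8,3)$, $(14,6)$, and $(1,-11)$ respectively.
\end{lemma}

\begin{proof}
Let $N$ be a closed $C_2$-manifold with an equivariant bundle isomorphism
$TN \oplus (N \times V') \cong N \times V$, for representations $V$ and $V'$.
The Pontryagin--Thom construction gives a stable equivariant map
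$S^{V-V'} \map S^0$.  Its pair consists of the framed bordism classes of $N$
and of $N^{C_2}$.

If $C_2$ acts on $G$ by group automorphisms, then the left invariant
framing $TG \cong G \times \mathfrak{g}$ is equivariant.  It restricts to the
left invariant framing of the fixed subgroup.  Complex conjugation on
$SU(3)$ has fixed subgroup $SO(3)$.  Conjugation by the involution of $\OO$
acts on $G_2 = \operatorname{Aut}(\OO)$ with fixed subgroup $SO(4)$.  The
first two pairs now follow from \eqref{eq:Lie}.

For the third, let $N$ be the unit circle in $\C$ with the antipodal
action.  The invariant vector field trivializes $TN$ equivariantly.  The
formula $(z,v) \mapsto (z,zv)$ is an equivariant isomorphism from
$N \times \C^6$ with trivial action on $\C^6$ to $N \times 12L$.  Together
they give a map of degree $(1,-11)$.  The underlying framing is the Lie
framing twisted by six times the generator of $\pi_1 SO = \Z/2$, so it
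represents $\eta$.  There are no fixed points.
\end{proof}

\begin{lemma}
\label{lem:bracket}
At least one of $(0,\epsilon)$ and $(0,\nubar)$ is a pair of degree $(17,8)$.
\end{lemma}

\begin{proof}
Choose $\widetilde{\sigma}$ in $\pi_{7,3}$ and $\widetilde{\nu}$ in
$\pi_{3,1}$ with pairs $(\sigma,\nu)$ and $(\nu,\eta)$.  We check that the
Toda bracket $\an{\widetilde{\sigma}^2, 2, \rho\widetilde{\nu}}$ in
$\pi_{17,8}$ is defined.

For a representation $V$, the twist map of $S^V \wedge S^V$ is a suspension
of the map $-1$ on $V$.  For $V = 3 + 4L$ this map represents $-1$, since
negation on $4L$ is equivariantly isotopic to the identity.  Hence
$2\widetilde{\sigma}^2 = 0$.

The element $\rho\widetilde{\nu}$ lies in $\pi_{2,1}$.  The map
$U \colon \pi_{2,2} \map \pi_2$ is onto, so \eqref{eq:LES} shows that
$\rho \colon \pi_{2,1} \map \pi_{1,1}$ is injective.  The Segal--tom Dieck
splitting gives
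$\pi_{1,1} \cong \pi_1 \oplus \pi_1(\Sigma^\infty \RP^\infty_+)
\cong (\Z/2)^3$.
Hence $2\rho\widetilde{\nu} = 0$.

Let $\beta$ be an element of the bracket.  Then $U\beta$ lies in
$\an{\sigma^2, 2, 0} = \sigma^2 \cdot \pi_3 = 0$, and $\Phi\beta$ lies in
$\an{\nu^2, 2, \eta} = \{\epsilon, \nubar\}$.
\end{proof}

\section{Restrictions on underlying elements}
\label{sctn:underlying}

Let $w = s-c$ be positive, and put $P_w = \RP^\infty/\RP^{w-1}$.  The
homotopy orbit spectrum of $S^{s,c}$ is $\Sigma^c P_w$.  A map
$\beta \colon S^{s,c} \map S^{0,0}$ therefore induces a stable map
\[
\widehat{\beta} \colon \Sigma^c P_w \map \RP^\infty_+ \map S^0,
\]
whose restriction to the bottom cell is $U\beta$.  The assignment
$\beta \mapsto \widehat{\beta}$ is additive.

\begin{lemma}
\label{lem:eta}
If $w \equiv 3 \pmod 4$, then $\eta \cdot A_{s,c} = 0$.  If
$w \equiv 2 \pmod 4$, then $\eta^2 \cdot A_{s,c} = 0$.
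\end{lemma}

\begin{proof}
Let $w \equiv 3 \pmod 4$.  The bottom two cells of $P_w$ form a mod $2$
Moore spectrum.  Its homotopy in degree $w+1$ has order $2$ and is
generated by $\eta$ on the bottom cell.  The next cell is attached by this
generator, because $\Sq^2$ is non-zero on $H^w(P_w; \Z/2)$.  So $\eta$ on
the bottom cell is null in $P_w$, and $\eta \cdot U\beta = 0$.

Multiplication by the pair $(\eta,2)$ shows that
$\eta \cdot A_{s,c} \subseteq A_{s+1,c}$.  Thus the second statement follows
from the first.
\end{proof}

\begin{lemma}
\label{lem:e}
$A_{19,8} \subseteq \{0, \sigmabar\}$, and $A_{18,8}$ is contained in the
subgroup generated by $\nu_4$.
\end{lemma}

\begin{proof}
For a spectrum $E$, let $E'$ be the fiber of the rationalization
$E \map E_\Q$.  The real $e$-invariant is the map
\[
\pi_{19} S \cong \pi_{19} S' \map \pi_{19} KO' \cong \Q/\Z
\]
induced by the unit of $KO$.

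Put $X = \Sigma^8 P_{11}$.  It is rationally trivial, so $[X,E'] = [X,E]$ for
all $E$.  By \cite[Theorem 7.4]{Adams62}, the groups
$\widetilde{KO}(\RP^{2n}/\RP^{10})$ are finite cyclic $2$-groups of unbounded
order, and the restriction maps between them are onto.  With Bott
periodicity, this gives $[X,KO'] = [X,KO] \cong \Z_2$.

Any map $\beta \colon S^{19,8} \map S^{0,0}$ has finite order, because both
$U\beta$ and $\Phi\beta$ do.  Regard $\widehat{\beta}$ as an element of
$[X,S']$.  Its image in the torsion free group $[X,KO']$ must vanish.
Restriction to the bottom cell gives $e(U\beta) = 0$, which is the first
claim.

It follows that $\eta \cdot A_{18,8} \subseteq \{0,\sigmabar\}$.  Since
$\eta\nu_4 = 0$ and $\eta \cdot \eta\mu_{17} = 4\zeta_{19}$, this implies the
second claim.
\end{proof}

\section{Values of the Mahowald invariant}
\label{sctn:values}

From here on we use the pairs of Table \ref{tab:pairs} and the classical
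facts of Section \ref{subsctn:elements} without comment.

\begin{prop}
\label{prop:first-nine}
The first nine rows of Table \ref{tab:main} are correct.
\end{prop}

\begin{proof}
Products of $(\eta,2)$, $(\nu,\eta)$, and $(\sigma,\nu)$ give the pairs
\begin{gather*}
(\eta,2), \quad (\eta^2,4), \quad (\eta^3,8), \quad (\nu,\eta), \quad
(\nu^2,\eta^2), \\
(\sigma,\nu), \quad (\eta\sigma,2\nu), \quad (\eta^2\sigma,4\nu), \quad
(\sigma^2,\nu^2).
\end{gather*}
Each of these pairs $(x,\alpha)$ has degree $(2c+f,c)$, where $f \leq 3$ is
the Adams filtration of $\alpha$.  By Corollary \ref{cor:criterion},
$R(\alpha) = x + I$ for a subgroup $I = I_{2c+f,c}$ that does not contain $x$.
It remains to identify $I$.

For $\alpha = 2$, $4$, $8$, or $\eta^2$, the element $x$ is the element of
order $2$ in a cyclic $2$-group, so $I = 0$.

For $\alpha = \eta$ or $\nu$, the element $x$ generates its stem.  By
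\eqref{eq:2A}, $I$ is generated by $2x$.

For $\alpha = 2\nu$, the difference of $(\nubar,2\nu)$ and $(\eta\sigma,2\nu)$
shows that $\epsilon$ lies in $I$.  For $\alpha = \nu^2$, the pair
$(\kappa,0)$ shows that $\kappa$ lies in $I$.  In both cases $I$ is a proper
subgroup of a group of order $4$, so it contains no other non-zero element.

For $\alpha = 4\nu$, the product $(\eta,2)(\epsilon,0)$ shows that
$\eta\epsilon$ lies in $I$.  Lemma \ref{lem:eta} excludes $\mu_9$ from
$A_{9,3}$.  Thus $I \subsetneq A_{9,3} \subsetneq \pi_9$.  Since $\pi_9$ has
order $8$, we get $I = \{0, \eta\epsilon\}$.
\end{proof}

\begin{lemma}
\label{lem:eta-sigma}
$R(\eta\sigma) = \nu_4 + \Z \cdot 2\nu_4$, and
$R(\eta^2\sigma) = \nu\nu_4 + \{0, \eta\kappabar\}$.
\end{lemma}

\begin{proof}
The product $(\nu,\eta)(\sigma^2,\sigma) = (0,\eta\sigma)$ has degree $(17,8)$.
By Lemma \ref{lem:formal}(1), there is a pair $(x,\eta\sigma)$ of degree
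$(18,8)$.  Multiplying by $(\nu,\eta)$ gives a pair $(\nu x, \eta^2\sigma)$ of
degree $(21,9)$.  Corollary \ref{cor:criterion} applies to both.  In
particular, $\nu x$ is non-zero.

By Lemma \ref{lem:e}, $x$ is a multiple of $\nu_4$.  It is an odd multiple,
because $2\nu\nu_4 = 0$.  Hence $A_{18,8}$ is generated by $\nu_4$, and
\eqref{eq:2A} shows that its proper subgroup $I_{18,8}$ is generated by
$2\nu_4$.

Finally, multiply the pair $(\eta,0)$ of degree $(1,-11)$ by the pair
$(\kappabar,\kappabar)$ of degree $(20,20)$.  This puts $\eta\kappabar$ in
$I_{21,9}$, which is a proper subgroup of a group of order $4$.
\end{proof}

\begin{lemma}
\label{lem:epsilon}
$R(\epsilon) = \{\sigmabar\}$.
\end{lemma}

\begin{proof}
The group $B_{18,8}$ contains $\eta\sigma$.  By Lemmas \ref{lem:bracket} and
\ref{lem:formal}(1), it also contains $\epsilon$ or $\nubar$.  So it is all of
$\pi_8$, and it has order $4$.  We have just seen that $A_{18,8}/I_{18,8}$ has
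order $2$.  By Lemma \ref{lem:formal}(2), $B_{19,8}$ has order $2$.

Theorem \ref{thm:bound} places $B_{19,8}$ inside
$F^3\pi_8 = \{0,\epsilon\}$, so there is a pair $(x,\epsilon)$ of degree
$(19,8)$.  By Corollary \ref{cor:criterion}, $R(\epsilon)$ consists of
non-zero elements of $A_{19,8}$.  Lemma \ref{lem:e} leaves only $\sigmabar$.
\end{proof}

\begin{lemma}
\label{lem:sigma}
The element $\sigma$ does not lie in $B_{15,7}$, and
$R(\sigma) = \{\sigma^2\}$.
\end{lemma}

\begin{proof}
Suppose that $(x,\sigma)$ is a pair of degree $(15,7)$.  Since
$\nu \cdot \pi_{15} = 0$, its product with $(\nu,\eta)$ is the pair
$(0,\eta\sigma)$ of degree $(18,8)$.  This contradicts Corollary
\ref{cor:criterion}.

Lemma \ref{lem:formal}(3) now applies to $(\sigma^2,\sigma)$, so
$R(\sigma) = \sigma^2 + I_{14,7}$.  Lemma \ref{lem:eta} excludes $\kappa$ from
$A_{14,7}$, because $\eta\kappa$ is non-zero.  Thus
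$I_{14,7} \subsetneq A_{14,7} \subsetneq \pi_{14}$.  Since $\pi_{14}$ has order
$4$, we get $I_{14,7} = 0$.
\end{proof}

\begin{lemma}
\label{lem:2sigma}
$R(2\sigma) = \eta_4 + \{0, \eta\rho_{15}\}$, and
$R(4\sigma) = \eta\eta_4 + \Z \cdot \nu\kappa + \Z \cdot \eta^2\rho_{15}$.
\end{lemma}

\begin{proof}
The product $(\eta,2)(\sigma^2,\sigma) = (0,2\sigma)$ has degree $(15,7)$, so
$2\sigma$ lies in $B_{16,7}$.  Together with Lemma \ref{lem:sigma}, this shows
that $B_{15,7} = B_{16,7} = 2\pi_7$.  By Lemma \ref{lem:formal}(2),
$I_{15,7}$ equals $A_{15,7}$, so it contains $\rho_{15}$.  Multiplying by
$(\eta,2)$, we find that $\eta\rho_{15}$ lies in $I_{16,7}$.

By Corollary \ref{cor:criterion}, $R(2\sigma)$ is a non-trivial coset of
$I_{16,7}$ in the group $\pi_{16}$ of order $4$.  The first formula follows.

In particular, $(\eta_4,2\sigma)$ is a pair.  Hence $(\eta\eta_4,4\sigma)$ is a
pair of degree $(17,7)$, and Corollary \ref{cor:criterion} gives
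$R(4\sigma) = \eta\eta_4 + I_{17,7}$.  The products
$(\eta,2)(\eta\rho_{15},0)$ and $(\nu,\eta)(\kappa,0)$ put $\eta^2\rho_{15}$ and
$\nu\kappa$ in $I_{17,7}$.  Lemma \ref{lem:eta} excludes $\mu_{17}$ from
$A_{17,7}$.  Thus $I_{17,7} \subsetneq A_{17,7} \subsetneq \pi_{17}$.  Since
$\pi_{17}$ has order $16$, these two elements generate $I_{17,7}$.
\end{proof}

\section{Tables}

\begin{longtable}{lll}
\caption{Classical $2$-primary stable stems\label{tab:stems}} \\
\toprule
stem & group & generators \\
\midrule \endfirsthead
\toprule
stem & group & generators \\
\midrule \endhead
\bottomrule \endfoot
$1$ & $\Z/2$ & $\eta$ \\
$2$ & $\Z/2$ & $\eta^2$ \\
$3$ & $\Z/8$ & $\nu$ \\
$6$ & $\Z/2$ & $\nu^2$ \\
$7$ & $\Z/16$ & $\sigma$ \\
$8$ & $(\Z/2)^2$ & $\eta\sigma$, $\epsilon$ \\
$9$ & $(\Z/2)^3$ & $\eta^2\sigma$, $\eta\epsilon$, $\mu_9$ \\
$14$ & $(\Z/2)^2$ & $\sigma^2$, $\kappa$ \\
$15$ & $\Z/32 \oplus \Z/2$ & $\rho_{15}$, $\eta\kappa$ \\
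$16$ & $(\Z/2)^2$ & $\eta_4$, $\eta\rho_{15}$ \\
$17$ & $(\Z/2)^4$ & $\eta\eta_4$, $\nu\kappa$, $\eta^2\rho_{15}$, $\mu_{17}$ \\
$18$ & $\Z/8 \oplus \Z/2$ & $\nu_4$, $\eta\mu_{17}$ \\
$19$ & $\Z/8 \oplus \Z/2$ & $\zeta_{19}$, $\sigmabar$ \\
$20$ & $\Z/8$ & $\kappabar$ \\
$21$ & $(\Z/2)^2$ & $\nu\nu_4$, $\eta\kappabar$ \\
\end{longtable}

\begin{longtable}{llll}
\caption{The nine basic pairs\label{tab:pairs}} \\
\toprule
$(s,c)$ & pair & construction & proof \\
\midrule \endfirsthead
\toprule
$(s,c)$ & pair & construction & proof \\
\midrule \endhead
\bottomrule \endfoot
$(1,0)$ & $(\eta,2)$ & $\C$ & Lemma \ref{lem:Hopf} \\
$(3,1)$ & $(\nu,\eta)$ & $\HH$ & Lemma \ref{lem:Hopf} \\
$(7,3)$ & $(\sigma,\nu)$ & $\OO$ & Lemma \ref{lem:Hopf} \\
$(15,7)$ & $(\rho_{15},\alpha)$ for some $\alpha$ & $\OO^2$ &
  Lemma \ref{lem:Hopf} \\
$(14,7)$ & $(\sigma^2,\sigma)$ & smash square & Proposition \ref{prop:pairs} \\
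$(8,3)$ & $(\nubar,2\nu)$ & $SU(3)$ & Lemma \ref{lem:manifolds} \\
$(14,6)$ & $(\kappa,0)$ & $G_2$ & Lemma \ref{lem:manifolds} \\
$(1,-11)$ & $(\eta,0)$ & antipodal circle & Lemma \ref{lem:manifolds} \\
$(17,8)$ & $(0,\epsilon)$ or $(0,\nubar)$ &
  $\an{\widetilde{\sigma}^2, 2, \rho\widetilde{\nu}}$ &
  Lemma \ref{lem:bracket} \\
\end{longtable}

\end{document}
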